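\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cpt}{\mathrm{comp}}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\bEmb}{\overline{\Emb}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Or}{O}
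\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Setting}[thm]{Setting}

\begin{document}
\title{Isotopy classes of symplectic balls centred on a Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of McDuff, two symplectic balls of the same size in a rational four-manifold are isotopic. We show that the corresponding statement for balls centred on a connected Lagrangian is false. On a monotone del Pezzo surface of degree $4\leq d\leq 8$ with an anti-symplectic involution, we determine the weak homotopy type of the space of real balls for every capacity. It is that of the real locus below a critical capacity, and that of the complement of the lines in the real locus from this capacity up to the Gromov width. This gives exactly $4$, $12$ and $36$ isotopy classes on the blow-ups of $\CP^2$ at three, four and five real points. Large real packings of $\CP^2$ by five and six balls form exactly $12$ and $432$ classes. Using holomorphic discs of Maslov index one, we show that the classes of single balls stay distinct under isotopies that respect only the Lagrangian, and we obtain examples with arbitrarily many classes in every even dimension at least four.
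\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two basic questions about symplectic embeddings of balls are whether they exist and whether they are unique up to isotopy. Uniqueness fails in some open subsets of $\R^4$, as the camel theorem shows~\cite{MT}. On closed rational and ruled four-manifolds it always holds: after partial results such as those of Biran~\cite{Biran}, McDuff proved that the space of embeddings of any given collection of balls is path-connected~\cite[Corollary~1.5]{McD98}. In several cases the whole homotopy type is known, see Lalonde--Pinsonnault~\cite{LP} and Anjos--K\k{e}dra--Pinsonnault~\cite{AKP}. The latter paper models spaces of at most four balls in $\CP^2$ on configuration spaces of points.

Both questions have a version relative to a Lagrangian submanifold $L$, in which the balls are required to meet $L$ exactly along their real parts. Such embeddings were introduced by Barraud and Cornea~\cite{BaC}, and their existence was studied in~\cite{BiC,Buh,Schlenk,Rieser}. In particular, Rieser showed that the relative packing numbers of $(\CP^2,\RP^2)$ equal the absolute ones. Uniqueness is known in two neighbouring situations. Borman, Li and Wu~\cite{BLW} proved it for balls in the \emph{complement} of a Lagrangian sphere or projective plane in a rational manifold. Kharlamov and Shevchishin~\cite{KS} announced that rational symplectic four-manifolds with an anti-symplectic involution are determined, up to \emph{deformation}, by the smooth type of the involution. To our knowledge, it was not known whether McDuff's theorem extends to balls centred on a connected Lagrangian.

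In this paper we answer this question in the negative, and we count the isotopy classes in a range of cases. The reason for the failure is a change of codimension. A ball cannot be centred on a holomorphic curve whose area is smaller than its capacity. An exceptional sphere has codimension two in the manifold, so the centre can go around it. Its real part has codimension one in the Lagrangian, and a union of such circles can separate.

\subsection{The real and relative frameworks}
Let $(M,\om)$ be a closed symplectic manifold of dimension $2m\geq4$. Let $B(c)=\{\pi|z|^2\leq c\}\subset(\C^m,\om_0)$ be the closed ball of capacity $c$, and for $\bc=(c_1,\dots,c_n)$ let $B(\bc)$ be the disjoint union of the $B(c_i)$. If $L\subset M$ is Lagrangian, a symplectic embedding $\iota:B(c)\to M$ is \emph{relative} when $\iota^{-1}(L)=B(c)\cap\R^m$. These embeddings form a space $\Emb(M,L,c)$.

Now let $\sigma$ be an anti-symplectic involution of $M$ with fixed locus $L$. A symplectic embedding $\iota:B(\bc)\to M$ is \emph{real} when $\iota(\bar z)=\sigma(\iota(z))$. Real embeddings are relative, and they form a space $\Emb^\sigma(M,\bc)$. We use the $C^\infty$ topology, and we divide by the linear reparametrizations:
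\[
\bEmb{}^\sigma(M,\bc)=\Emb^\sigma(M,\bc)/\Or(m)^n,\qquad
\bEmb(M,L,c)=\Emb(M,L,c)/\Or(m).
\]
Thus the balls are labelled, but the orientations of their real parts play no role in our counts. The symbol $\simeq$ means that two spaces have the same weak homotopy type.

\subsection{Main results}

\subsubsection{Del Pezzo surfaces.}
A closed symplectic four-manifold with $[\om]=c_1(M)$ is rational~\cite{OO}. We call it a \emph{monotone del Pezzo surface} of degree $d=c_1^2$. For an $\om$-tame almost complex structure $J$, a \emph{line} is a $J$-holomorphic curve of area one, and $\Lambda_J$ denotes the union of the lines.

\begin{thm}\label{thm:dP}
Let $(M,\om)$ be a monotone del Pezzo surface of degree $4\leq d\leq8$, let $\sigma$ be any anti-symplectic involution of $M$, and let $J$ be any $\om$-compatible almost complex structure with $\sigma^*J=-J$. Then
\[
\bEmb{}^\sigma(M,c)\simeq
\begin{cases}
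L & \text{if } 0<c<1,\\
L\setminus\Lambda_J & \text{if } 1\leq c<2,\\
\emptyset & \text{if } c\geq2.
\end{cases}
\]
\end{thm}

The \emph{split} del Pezzo surface of degree $d$ is the blow-up of $\CP^2$ at $9-d$ real points in general position, with complex conjugation and an anti-invariant monotone K\"ahler form. Its real locus is connected.

\begin{cor}\label{cor:split}
Let $1\leq c<2$. On the split del Pezzo surfaces of degree $6$, $5$ and $4$, the space $\bEmb{}^\sigma(M,c)$ has exactly $4$, $12$ and $36$ path components respectively, all weakly contractible. In degree $4$, it contains two elements that are not related by any symplectomorphism commuting with $\sigma$.
\end{cor}

By McDuff's theorem all these balls are isotopic once $L$ is forgotten. By Theorem~\ref{thm:dP} they also become isotopic as real balls when they are shrunk to a capacity less than one.

\subsubsection{The projective plane.}
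We endow $\CP^2$ with complex conjugation and with the Fubini--Study form that gives a line area one. Let $\Conf_n(\RP^2)$ be the space of $n$ distinct ordered points. Let $\Conf_n^\circ(\RP^2)$ be the subspace where no three points are collinear and no six lie on a conic.

\begin{thm}\label{thm:plane}\leavevmode
\begin{enumerate}
\item If $n\leq9$ and $\sum c_i<1$, then $\bEmb{}^\sigma(\CP^2,\bc)\simeq\Conf_n(\RP^2)$.
\item If $n\in\{5,6\}$ and $\frac13\leq c_i<\frac25$ for all $i$, then $\bEmb{}^\sigma(\CP^2,\bc)\simeq\Conf_n^\circ(\RP^2)$. This space has $12$ path components for $n=5$ and $432$ for $n=6$, each weakly equivalent to $\SO(3)$.
\end{enumerate}
\end{thm}

\subsubsection{Small balls.}
The first case of Theorem~\ref{thm:dP} does not depend on monotonicity.

\begin{thm}\label{thm:small}
Let $(M,\om)$ be a rational symplectic four-manifold with $b_2\leq9$. There is $c_0>0$ such that $\bEmb{}^\sigma(M,c)\simeq L$ for every anti-symplectic involution $\sigma$ and every $0<c<c_0$.
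\end{thm}

\subsubsection{Relative embeddings.}
The obstruction to isotopy survives when the involution is dropped and only the Lagrangian is kept. It also survives in higher dimensions.

\begin{thm}\label{thm:relative}
Let $m\geq2$. For a real projective surface $S$ with an anti-invariant K\"ahler form, let $M=S\times(\CP^1)^{m-2}$, where each sphere has area $2$, and let $L$ be the real locus of $M$.
\begin{enumerate}
\item If $S$ is the split del Pezzo surface of degree $6$, $5$ or $4$ and $1\leq c<2$, then $\bEmb(M,L,c)$ has at least $4$, $12$ or $36$ path components respectively.
\item For every $k$ one can choose $S$ rational, with $L$ connected, so that $\bEmb(M,L,c)$ has at least $k$ path components for all $1\leq c<\frac32$.
\end{enumerate}
\end{thm}

\subsubsection{Questions left open.}
On del Pezzo surfaces of degree at most three, three lines may pass through one point. The shape of $L\setminus\Lambda_J$ then varies with $J$, and we do not determine the homotopy type of the embedding space. The same difficulty arises for seven or eight large balls in $\CP^2$. For relative embeddings we obtain only lower bounds, and we do not know whether every relative ball is isotopic to a real one.

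\subsection{Organization of the paper}
Section~\ref{sec:forms} replaces embeddings by taming forms that are flat near the centres. Section~\ref{sec:model} uses this to identify embedding spaces with spaces of pointed almost complex structures (Proposition~\ref{prop:model}). Section~\ref{sec:curves} describes the real curves that the centres must avoid. The results on real embeddings are proved in Section~\ref{sec:homotopy}, and Theorem~\ref{thm:relative} in Section~\ref{sec:relative}.

\section{Real embeddings and taming forms}\label{sec:forms}

In this section and the next one, $(M,\om,\sigma)$ has any dimension $2m\geq4$. The idea of producing a ball by keeping a holomorphic chart fixed and changing the taming form is due to McDuff and Polterovich~\cite{MP}. See also Entov--Verbitsky~\cite{EV} and, in the real case, Rieser~\cite{Rieser}. We need it in families.

\subsection{Conventions}
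A $2$-form $\Om$, an almost complex structure $J$ or a diffeomorphism $\psi$ is \emph{real} if $\sigma^*\Om=-\Om$, $\sigma^*J=-J$ or $\sigma\psi=\psi\sigma$, respectively. We write $\cJ$ for the space of real $\om$-tame almost complex structures and $\cJ_\cpt$ for the compatible ones. Inequalities between tuples are understood entry by entry.

We use the following standard facts. Polar decomposition turns a $\sigma$-invariant metric into an element of $\cJ_\cpt$. The Cayley transform centred at such an element identifies $\cJ$ and $\cJ_\cpt$ with convex sets. It does the same for the subsets of structures that make a given real embedding holomorphic. These subsets are therefore non-empty and contractible, also over compact families of embeddings. Moser's argument produces real isotopies when the primitives are anti-invariant. In particular Darboux's theorem holds for real charts, and a compact family of real embeddings extends to slightly larger balls.

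\subsection{A model for the embedding space}

\begin{defn}
Let $\cX(\bc)$ be the space of triples $(J,\Om,\iota)$ in which $J\in\cJ$, the form $\Om$ is real, closed, cohomologous to $\om$ and tames $J$, and $\iota:B(\bc)\to M$ is a real $J$-holomorphic embedding with $\iota^*\Om=\om_0$.
\end{defn}

For such a triple, all the forms $\om_t=(1-t)\om+t\Om$ tame $J$. Hodge theory for a fixed $\sigma$-invariant metric gives an anti-invariant primitive of $\Om-\om$. Hence we obtain a real isotopy $\theta_t$ with $\theta_t^*\om_t=\om$, which depends continuously on $\Om$ and is constant when $\Om=\om$. Set
\[
\mu:\cX(\bc)\to\Emb^\sigma(M,\bc),\qquad \mu(J,\Om,\iota)=\theta_1^{-1}\circ\iota .
\]

\begin{lemma}\label{lem:moser}
The space $\cX(\bc)$ deformation retracts onto its subspace $\{\Om=\om\}$, and $\mu$ is an $\Or(m)^n$-equivariant weak homotopy equivalence.
\end{lemma}
\begin{proof}
The structure $\theta_t^*J$ is tamed by $\theta_t^*\om_t=\om$ and by $\theta_t^*\Om$. So $(\theta_t^*J,\theta_t^*\Om,\theta_t^{-1}\iota)$ is a path in $\cX(\bc)$, and these paths define the retraction. On $\{\Om=\om\}$ the map $\mu$ forgets $J$, which is a contractible choice over every compact family of embeddings.
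\end{proof}

\begin{lemma}\label{lem:area}
Let $(J,\Om,\iota)\in\cX(\bc)$, and let $C$ be a closed, possibly reducible $J$-holomorphic curve through the centres of the balls with indices in $I$. Then $\om(C)>\sum_{i\in I}c_i$.
\end{lemma}
\begin{proof}
By monotonicity, $C$ has $\Om$-area at least $c_i$ in the $i$-th ball for $i\in I$. It is not contained in the union of the balls, on which $\Om$ is exact.
\end{proof}

\subsection{Forms that are flat near the centres}
Let $J\in\cJ$. A \emph{system of charts} for $J$ is a real $J$-holomorphic embedding $\varphi$ of $n$ disjoint balls into $M$. Put $\varphi^r(z)=\varphi(rz)$. Whenever $\varphi^r$ is defined on $B(\ba)$, let
\[
\cC(J,\varphi;r,\ba)=\{\Om\mid (J,\Om,\varphi^r)\in\cX(\ba)\}.
\]
This set is convex.

\begin{lemma}\label{lem:shrink}
Let $\ba>\bc$ and $\Om\in\cC(J,\varphi;r,\ba)$. There are forms $\Om^s\in\cC(J,\varphi;sr,\bc)$, $0<s\leq1$, which depend continuously on $(s,\Om,\varphi)$ and satisfy $\Om^1=\Om$.
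\end{lemma}
\begin{proof}
Cutting off the radial vector field gives radial diffeomorphisms $\rho_s$ of $B(\ba)$, equal to the identity near the boundary, with $\rho_1=\id$ and $\rho_s(sz)=z$ for $z\in B(\bc)$. The pull-back of $\om_0$ by a radial diffeomorphism is a K\"ahler form. Define $\Om^s$ to be $(\varphi^r)_*\rho_s^*\om_0$ on $\varphi^r(B(\ba))$ and $\Om$ elsewhere.
\end{proof}

A system of charts defines the complex blow-up $(\wt M,\wt J)$ of $M$ at the centres. We write $E_i$ for the exceptional divisors and for their Poincar\'e duals, and we omit pull-backs of cohomology classes from the notation. The next lemma uses a familiar gluing of K\"ahler potentials, compare~\cite{WN}. Its hypothesis does not involve the real structure.

\begin{lemma}\label{lem:glue}
Suppose that $[\om]-\sum b_iE_i$ is the class of a symplectic form $\wt\Om$ compatible with $\wt J$. If $\ba<\bb$, then $\cC(J,\varphi;r,\ba)$ is non-empty for all small $r>0$.
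\end{lemma}
\begin{proof}
We work in one chart and drop the index $i$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\del\bar\del$, so that $\om_0=dd^c(\pi|z|^2)$. The form $dd^c\log|z|^2$ extends over the blow-up of the chart as the pull-back $\tau$ of the Fubini--Study form of $\CP^{m-1}$. There, $\wt\Om-b\tau$ is an exact $(1,1)$-form, and the blow-up of an open ball has $H^1(\cO)=0$. So on a smaller closed ball $V$, with its origin removed, we have
\[
\wt\Om=dd^cu,\qquad u=b\log|z|^2+v,
\]
where $v$ is smooth and bounded.

Fix $a<b'<b$. Choose a smooth function $F$ with $F''>0$ and $F'<b'$ such that $F(t)=e^t$ for $t\leq\log a$. The function $h(z)=F(\log\pi|z|^2)$ is strictly plurisubharmonic on $\C^m$ and equals $\pi|z|^2$ on $B(a)$. Choose $A$ such that $h(w)+A>b\log|w|^2+\sup v+1$ on $B(a)$, and set
\[
h_r(z)=h(z/r)+b\log r^2+A .
\]
Then $h_r>u+1$ on the ball $rB(a)$. On $\del V$ we have $h_r\leq(b-b')\log r^2+\mathrm{const}$ for small $r$, and so $h_r<u-1$ there once $r$ is small enough. The regularized maximum $w$ of $u$ and $h_r$, see~\cite[Lemma~I.5.18]{Dem}, is therefore smooth and strictly plurisubharmonic on $V$. It equals $h_r$ on $rB(a)$ and $u$ near $\del V$.

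Let $\Om'$ be $dd^cw$ on each of the balls $V$, and $\wt\Om$ elsewhere. This is a closed form on $M$ that tames $J$, and $(\varphi^r)^*\Om'=\om_0$ on $B(\ba)$. It is cohomologous to $\om$, because $H^2(M;\R)$ injects into the cohomology of the complement of the balls. Since $J$ and $\varphi$ are real, the form $-\sigma^*\Om'$ has the same properties. The average of these two forms lies in $\cC(J,\varphi;r,\ba)$.
\end{proof}

\section{From almost complex structures to embeddings}\label{sec:model}

We now show that a ball is determined, up to homotopy, by its centre and an almost complex structure. As in McDuff's comparison between spaces of symplectic forms and spaces of almost complex structures~\cite{McD01}, the argument rests on the convexity of the set of taming forms. For $\cU\subset\cJ\times\Conf_n(L)$, we write $\cU_\cpt$ for the part of $\cU$ lying over $\cJ_\cpt$.

\begin{prop}\label{prop:model}
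Let $\cU\subset\cJ\times\Conf_n(L)$ have the following properties.
\begin{enumerate}
\item The set $\cU$ is open when $\cJ$ is given the $C^0$ topology, and the inclusion $\cU_\cpt\subset\cU$ is a weak homotopy equivalence.
\item If $(J,\Om,\iota)\in\cX(\bc)$ and $\bp$ is the tuple of centres of $\iota$, then $(J,\bp)\in\cU$.
\item There is $\bb>\bc$ with the following property. Whenever $(J,\bp)\in\cU_\cpt$ and $J$ is standard in real Darboux charts centred at $\bp$, the class $[\om]-\sum b_iE_i$ contains a symplectic form compatible with $\wt J$.
\end{enumerate}
Then $(J,\Om,\iota)\mapsto(J,\bp)$ induces a weak homotopy equivalence $\cX(\bc)/\Or(m)^n\to\cU$. Consequently $\bEmb{}^\sigma(M,\bc)\simeq\cU$.
\end{prop}
\begin{proof}
Let $\widehat\cU$ be the space of triples $(J,\bp,f)$, where $(J,\bp)\in\cU$ and $f$ consists of a basis of each $T_{p_i}L$. Recording $J$ and the $1$-jet of $\iota$ at the origins gives an equivariant map $e:\cX(\bc)\to\widehat\cU$. The group $\Or(m)^n$ acts freely on both spaces, and $\widehat\cU/\Or(m)^n\to\cU$ is a bundle with contractible fibres. In view of Lemma~\ref{lem:moser}, it suffices to prove that $e$ is a weak homotopy equivalence.

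Let $D$ be a disc of any dimension. Let $x:\del D\to\cX(\bc)$ and $g:D\to\widehat\cU$ be maps with $g|_{\del D}=e\circ x$, and write $g(k)=(J_k,\bp_k,f_k)$. We deform $(x,g)$ through such pairs until $g$ has a lift that extends $x$.

\emph{Normalization.} By Lemma~\ref{lem:moser} we may assume that $x(k)=(J_k,\om,\iota_k)$. Extend the $\iota_k$ to slightly larger balls. After a homotopy of the $J_k$, $k\in\del D$, we may assume that they are compatible with $\om$ and that the extended embeddings are holomorphic. By~(1), a homotopy of $g$ relative to $\del D$ makes all the $J_k$ compatible. The Gram--Schmidt process then makes $f_k$ orthonormal for the metric $\om(\cdot,J_k\cdot)$, without changing it over $\del D$. Finally we make $g$ independent of the collar coordinate near $\del D$.

\emph{Charts.} The frames $f_k$ extend to unitary frames of $TM$. The exponential map and the parametric Darboux theorem give a continuous family of real symplectic embeddings $\varphi_k$ of $n$ small balls with these $1$-jets. For $k\in\del D$, the map $\varphi_k^{-1}\iota_k$ is tangent to the identity at the origins. The charts
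\[
z\longmapsto\varphi_k\bigl(t^{-1}\varphi_k^{-1}\iota_k(tz)\bigr),\qquad 0\leq t\leq1,
\]
join $\varphi_k$ to $\iota_k$ through real symplectic charts with the same $1$-jet. Inserting them in the collar, and shrinking the domain, we arrange that $\varphi_k$ is the restriction of $\iota_k$ for $k\in\del D$.

\emph{Flattening.} The metric $\om(\cdot,J_k\cdot)$ and the Euclidean metric of the charts agree at $\bp_k$. Interpolate between them with a radial cut-off function of small support, and apply polar decomposition. This gives a homotopy of the $J_k$ in $\cJ_\cpt$ which is constant over $\del D$ and is as small as we wish in the $C^0$ topology. By~(1) it stays in $\cU$. After shrinking the domain again, we may thus assume that $\varphi_k$ is a system of charts for $J_k$.

\emph{Forms.} Fix $\bc<\ba<\bb$ and $k_0\in D$. By~(3) and Lemma~\ref{lem:glue}, there is a form $\Om\in\cC(J_{k_0},\varphi_{k_0};r_0,\ba)$ for some small $r_0$. For $k$ near $k_0$, choose real diffeomorphisms $\psi_k$, continuous in $k$, such that $\psi_{k_0}=\id$ and $\psi_k\circ\varphi_{k_0}^{r_0}=\varphi_k^{r_0}$ on $B(\ba)$. Taming is an open condition, so $(\psi_k)_*\Om$ belongs to $\cC(J_k,\varphi_k;r_0,\ba)$ for all $k$ in a neighbourhood of $k_0$. Cover $D$ by finitely many such neighbourhoods. Lemma~\ref{lem:shrink} brings these local families to a common scale $r\leq1$. By convexity, a partition of unity on $D$ then gives a continuous family
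\[
\Om_k\in\cC(J_k,\varphi_k;r,\bc),\qquad k\in D .
\]
Set $G(k)=(J_k,\Om_k,\varphi_k^r)\in\cX(\bc)$.

\emph{Comparison on the boundary.} For $k\in\del D$, apply Lemma~\ref{lem:shrink} to $\om$ and to the extended embedding $\iota_k$. This gives a path $(J_k,\om_k^s,\iota_k^s)$ in $\cX(\bc)$ that starts at $x(k)$, with $s$ decreasing from $1$ to $r$. Both $\om_k^r$ and $\Om_k$ lie in $\cC(J_k,\varphi_k;r,\bc)$, so a linear segment continues this path to $G(k)$. Under $e$, the resulting homotopy of $x$ only multiplies the frames by $s$. We extend it to a homotopy of $g$ by multiplying all the frames $f_k$ by $s$. The pair $(x,g)$ is thereby deformed to $(G|_{\del D},e\circ G)$.
\end{proof}

To verify condition~(3) we use Zhang's Nakai--Moishezon criterion. It holds without any genericity assumption on the almost complex structure.

\begin{thm}[{\cite[Theorem~1.6]{Zhang}}]\label{thm:zhang}
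Let $\wt J$ be an almost complex structure on $\CP^2\#k\overline{\CP^2}$, $k\leq9$, that is compatible with some symplectic form. A real cohomology class contains a symplectic form compatible with $\wt J$ if and only if it has positive square and is positive on every irreducible $\wt J$-holomorphic curve.\qed
\end{thm}

In the situation of condition~(3), the structure $\wt J$ is compatible with the form of a small symplectic blow-up. So the theorem applies whenever $M$ is a rational four-manifold with $b_2(M)+n\leq10$. An irreducible curve in $\wt M$ is either an exceptional divisor or the proper transform of a curve in $M$. If the latter has class $A$ and multiplicity $k$ at one of the centres, the adjunction inequality on the blow-up at that point reads
\begin{equation}\label{eq:adj}
k(k-1)\leq A^2-c_1(A)+2 .
\end{equation}

\section{Real lines and conics}\label{sec:curves}

This section introduces the sets $\cU$ to which Proposition~\ref{prop:model} will be applied, and computes their homotopy types. We use the standard theory of holomorphic spheres in dimension four~\cite{Gromov,MS}, including automatic regularity~\cite{HLS}. We also use that Gromov compactness holds when the almost complex structures converge only in the $C^0$ topology~\cite{IS}.

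\subsection{Lines on a del Pezzo surface}
Let $(M,\om,\sigma)$ be as in Theorem~\ref{thm:dP}. Since $b^+(M)=1$, every class satisfies $A^2\leq\om(A)^2/d\leq\om(A)^2/4$.

\begin{lemma}\label{lem:lines}
Let $J\in\cJ$.
\begin{enumerate}
\item The lines are embedded spheres of square $-1$. There is exactly one in each exceptional class, and it depends smoothly on $J$.
\item Two lines meet in at most one point, transversally, and no three lines have a common point.
\item Suppose that $J$ is integrable near $p$. An irreducible curve that is not a line and has multiplicity $k$ at $p$ has area at least $2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The class $A$ of a line has $c_1(A)=1$, so $A^2$ is odd. Moreover $A^2\leq\frac14$, and $A^2\geq-1$ by adjunction. Hence $A^2=-1$ and the curve is an embedded sphere. Conversely, an exceptional class has non-zero Gromov--Witten invariant and minimal area, so it is represented by a line for every $J$. This line is unique by positivity of intersections, and it is regular.

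(2) The classes of two distinct lines satisfy $-2+2A\cdot A'=(A+A')^2\leq1$, so that $A\cdot A'\leq1$. Three concurrent lines would give $3=(A+A'+A'')^2\leq\frac94$.

(3) The area $a$ of the curve is at least $2$, so we may assume that $k\geq2$. From~\eqref{eq:adj} and $A^2\leq a^2/4$ we get $(a-2)^2\geq(2k-1)^2-5$. If $a\leq2k-1$, then $(a-2)^2\leq(2k-3)^2\leq(2k-1)^2-8$, a contradiction.
\end{proof}

Set $\cU^{\mathrm{dP}}=\{(J,p)\in\cJ\times L\mid p\notin\Lambda_J\}$.

\begin{lemma}\label{lem:UdP}
The set $\cU^{\mathrm{dP}}$ is $C^0$-open. For every $J_*\in\cJ_\cpt$, both inclusions
\[
\{J_*\}\times(L\setminus\Lambda_{J_*})\subset\cU^{\mathrm{dP}}_\cpt\subset\cU^{\mathrm{dP}}
\]
are weak homotopy equivalences.
\end{lemma}
\begin{proof}
The complement of $\cU^{\mathrm{dP}}$ is $C^0$-closed by Gromov compactness.

Let $J_{k,t}$, $(k,t)\in D\times[0,1]$, be a smooth family in $\cJ$. By Lemma~\ref{lem:lines}, the lines sweep out finitely many submanifolds of $D\times[0,1]\times M$. They are fibrewise transverse and have no triple points. A partition of unity therefore gives a lift of the vector field $\del_t$ that is tangent to all of them. The involution $\sigma$ permutes these submanifolds, so after averaging we may take the lift to be $\sigma$-invariant. Its flow preserves $L$ and carries $\Lambda_{J_{k,0}}$ to $\Lambda_{J_{k,t}}$.

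Now consider a map from $D$ to $\cU^{\mathrm{dP}}$ or to $\cU^{\mathrm{dP}}_\cpt$ that sends $\del D$ into the fibre over $J_*$. We may assume it smooth. Contract its first component to $J_*$ linearly in the Cayley coordinates, and move its second component by the flow above. This deforms the map into the fibre while keeping $\del D$ in the fibre. So the inclusion of the fibre in either space is a weak homotopy equivalence.
\end{proof}

\subsection{Points in general position in the plane}
Let $M=\CP^2$ and $J\in\cJ$. By Gromov~\cite{Gromov}, two points lie on a unique $J$-line. Five points, no three of which are on a $J$-line, lie on a unique $J$-conic. These curves are embedded spheres and depend smoothly on the data. If the points are real, uniqueness implies that the curves are $\sigma$-invariant, and their real parts are embedded circles.

For $n\leq6$, let $\cU^n\subset\cJ\times\Conf_n(\RP^2)$ be the set of pairs for which no three of the points lie on a $J$-line and no six lie on a $J$-curve of degree two.

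\begin{lemma}\label{lem:Un}
The set $\cU^n$ is $C^0$-open. If $J_*$ is the standard complex structure, both inclusions
\[
\{J_*\}\times\Conf_n^\circ(\RP^2)\subset\cU^n_\cpt\subset\cU^n
\]
are weak homotopy equivalences.
\end{lemma}
\begin{proof}
Openness follows from Gromov compactness. Let $(J,p_1,\dots,p_j)\in\cU^j$ with $j\leq5$. The fibre of $\cU^{j+1}\to\cU^j$ over this point is the complement in $\RP^2$ of the $p_i$, of the $J$-lines joining them and, when $j=5$, of the $J$-conic through them.

By positivity of intersections these curves are pairwise transverse, and the conic meets the lines only at the $p_i$. Among any three of the lines, two have one of the $p_i$ in common, because $j\leq5$. So there is no triple point other than the $p_i$. On the real blow-up of the surface $\RP^2$ at the $p_i$, the real parts of the curves and the exceptional circles therefore form a system of transverse circles without triple points.

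As in Lemma~\ref{lem:UdP}, such systems are trivial along smooth homotopies. Hence smooth homotopies in $\cU^j$ lift to $\cU^{j+1}$. We conclude as before, lifting the contraction to $J_*$ one point at a time.
\end{proof}

\subsection{The regions}
For $j=3,4,5$ real points in general position, consider the lines joining them and, if $j=5$, the conic through them. We call \emph{regions} the components of the complement of these curves in $\RP^2$. They are also the components of $L\setminus\Lambda_{J_*}$ on the split del Pezzo surface of degree $9-j$, with its complex structure $J_*$. The following counts are classical, see~\cite{SY,EGPSY}.

\begin{lemma}\label{lem:regions}
For $j=3,4,5$ there are $4$, $12$ and $36$ regions, and all of them are open discs. For any two regions there is a real rational function, with zeros and poles on the above curves, that is positive on one region and negative on the other.
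\end{lemma}
\begin{proof}
An arrangement of lines in $\RP^2$ that are not all concurrent has $1+\sum_v(m_v-1)$ cells, where $m_v$ is the number of lines through the vertex $v$. The cells are convex polygons, and any two are separated by the sign of a quotient of two of the defining linear forms. For $j=3,4,5$ we find $1+3=4$, $1+8+3=12$ and $1+15+15=31$ cells.

For $j=5$, choose an affine chart in which the conic is an ellipse. Each of the five arcs between consecutive points bounds, together with its chord, a lens that meets none of the lines. So these arcs cut five distinct cells into two discs each, which gives $36$ regions. The two discs of one cell are separated by the sign of $q/l^2$, where $q$ defines the conic and $l$ defines one of the lines.
\end{proof}

\section{Homotopy type of the spaces of real embeddings}\label{sec:homotopy}

It remains to check the hypotheses of Proposition~\ref{prop:model} in each case.

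\subsection{Embeddings in del Pezzo surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:dP}]
Suppose first that $c<1$. Take $\cU=\cJ\times L$, for which conditions~(1) and~(2) of Proposition~\ref{prop:model} are clear, and choose $c<b<1$. By Lemma~\ref{lem:lines}, an irreducible curve of multiplicity $k$ at the centre has area at least $k$. So $[\om]-bE$ is positive on all curves, and its square is $d-b^2>0$. Theorem~\ref{thm:zhang} gives condition~(3), and hence $\bEmb{}^\sigma(M,c)\simeq L$.

Suppose next that $1\leq c<2$. Take $\cU=\cU^{\mathrm{dP}}$ and $c<b<2$. Condition~(1) is Lemma~\ref{lem:UdP}, and condition~(2) follows from Lemma~\ref{lem:area}. If $p$ is on no line, then by Lemma~\ref{lem:lines} an irreducible curve of multiplicity $k$ at $p$ has area at least $2k$. Again $[\om]-bE$ is positive on all curves and $d-b^2>0$, so condition~(3) holds. Thus $\bEmb{}^\sigma(M,c)\simeq\cU^{\mathrm{dP}}\simeq L\setminus\Lambda_J$.

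Finally, since $d\leq8$, the manifold $M$ contains a symplectic sphere of square zero. Its class has area $2$, and for every tame $J$ it is represented by a $J$-holomorphic curve through any given point. By Lemma~\ref{lem:area} there is no ball of capacity $c\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
The first assertion follows from Theorem~\ref{thm:dP} and Lemma~\ref{lem:regions}.

Let $d=4$. For $(J,p)\in\cU^{\mathrm{dP}}$, let $\nu(J,p)$ be the number of sides of the component of $L\setminus\Lambda_J$ that contains $p$. The flows in the proof of Lemma~\ref{lem:UdP} show that $\nu$ is constant on path components. The structures $J\in\cJ$ that make a real ball $\iota$ holomorphic form a connected set, so $\nu(J,\iota(0))$ depends only on $\iota$. This number is invariant under $\Or(2)$ and under real symplectomorphisms. By Proposition~\ref{prop:model}, every value of $\nu$ is attained by a ball. Now a lens has four sides on the blow-up, namely its chord, its arc and two exceptional arcs, whereas the central cell of the pentagram spanned by the five points has five sides.
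\end{proof}

\subsection{Embeddings in $\CP^2$}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Write $H=[\om]$.

(1) Take $\cU=\cJ\times\Conf_n(\RP^2)$, and choose $\bb>\bc$ with $\sum b_i<1$. By~\eqref{eq:adj}, the multiplicities of an irreducible curve do not exceed its degree. So $H-\sum b_iE_i$ is positive on all curves and has positive square. Theorem~\ref{thm:zhang} and Proposition~\ref{prop:model} give the result.

(2) Take $\cU=\cU^n$. Condition~(1) is Lemma~\ref{lem:Un}. Any three of the capacities add up to at least $1$, and six of them to at least $2$. So condition~(2) follows from Lemma~\ref{lem:area}.

For condition~(3), put $N=H-\frac25\sum E_i$. The proper transform $Q$ of a conic through five of the points is irreducible and satisfies $N\cdot Q=0$. There is one such curve if $n=5$, and there are six if $n=6$. In these two cases we have, respectively,
\[
N=\tfrac25Q+\tfrac15H\qquad\text{and}\qquad N=\tfrac2{25}(Q_1+\dots+Q_6)+\tfrac1{25}H .
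\]
By positivity of intersections, $N$ is non-negative on every irreducible curve. Choose $\max c_i<b<\frac25$. The class
\[
H-b\sum E_i=\tfrac{5b}{2}N+\bigl(1-\tfrac{5b}{2}\bigr)H
\]
is positive on every curve of positive degree and on the $E_i$. Its square is $1-nb^2>0$. So condition~(3) holds, and $\bEmb{}^\sigma(\CP^2,\bc)\simeq\cU^n\simeq\Conf_n^\circ(\RP^2)$.

The group $\PGL_3(\R)\simeq\SO(3)$ acts simply transitively on $\Conf_4^\circ(\RP^2)$. By Lemma~\ref{lem:regions}, the space $\Conf_5^\circ(\RP^2)$ is therefore the product of this group with $12$ open discs. By the proof of Lemma~\ref{lem:Un}, the positions of the sixth point form a locally trivial bundle over each of these discs, and its fibre consists of $36$ open discs. This gives $12\cdot36=432$ components, each equivalent to $\SO(3)$.
\end{proof}

\subsection{Small balls}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
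Write $A=x[\om]+A'$ and $c_1=y[\om]+C$, where $A'$ and $C$ lie in the orthogonal complement of $[\om]$. This complement is negative definite, and we denote its norm by $|\cdot|$. Inequality~\eqref{eq:adj} becomes
\[
k(k-1)+|A'-\tfrac12C|^2\leq(x^2-xy)[\om]^2+\tfrac14|C|^2+2 .
\]
It follows that $k\leq\mathrm{const}\cdot(1+\om(A))$. It also follows that only finitely many integral classes of area at most one can be represented by irreducible curves, so the areas of curves have a positive lower bound. Both bounds are independent of $J$. Hence there is $\varepsilon>0$ such that $\om(A)\geq\varepsilon k$ for all $J$ and all irreducible curves. Take $c_0=\min(\varepsilon,\sqrt{[\om]^2})$. For $c<b<c_0$, Theorem~\ref{thm:zhang} shows that $\cU=\cJ\times L$ satisfies the hypotheses of Proposition~\ref{prop:model}.
\end{proof}

\section{Relative embeddings}\label{sec:relative}

Along a path of relative embeddings the almost complex structures need not be real, so the lines need not meet $L$ in circles. We replace each line by one of its halves, which persists as a holomorphic disc. This section does not use Theorem~\ref{thm:zhang}.

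\begin{Setting}\label{set}
Let $S$ be a smooth real projective surface with connected real locus $\R S$ and with a real K\"ahler form of integral class. Let $\ell_1,\dots,\ell_s$ be distinct real exceptional curves of area one, each disjoint from some other real exceptional curve. Let $f$ be a real rational function whose divisor is congruent to $\sum\ell_i$ modulo $2$. Let $(M,\om,J_*)$ be the K\"ahler product $S\times(\CP^1)^{m-2}$, with spheres of area $2$, and let $L$ be its real locus. We regard $f$ as a function on $M$, and we put
\[
Z=\bigcup_i\R\ell_i\times(\RP^1)^{m-2}\subset L .
\]
\end{Setting}

The function $f$ changes sign on $L$ exactly across $Z$. In particular $[Z]=0$ in $H_{m-1}(L;\Z/2)$.

\subsection{Discs of Maslov index one}
A disc with boundary on $L$ and its image under $\sigma$ form a sphere of twice the area. So areas of discs lie in $\frac12\Z$, and holomorphic discs of area $\frac12$ cannot degenerate. Their moduli spaces over compact families of $\om$-tame structures are therefore compact.

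By Lazzarini's theorem~\cite{Laz}, a non-constant holomorphic disc decomposes into multiple covers of simple discs, and its class is the corresponding sum of their classes. A disc of minimal area is thus simple. Hence these moduli spaces are regular for generic families of tame structures.

For each $i$, choose one of the two halves of $\ell_i\setminus\R\ell_i$. Let $\beta_i\in H_2(M,L;\Z)$ be the class of its product with a real point of $(\CP^1)^{m-2}$. This class has area $\frac12$ and Maslov index $1$.

\begin{lemma}\label{lem:discs}
The $J_*$-holomorphic discs of class $\beta_i$ are the products of the chosen half with the points of $(\RP^1)^{m-2}$, and they are regular.
\end{lemma}
\begin{proof}
The double of such a disc is a real holomorphic sphere in the class of $\ell_i$. So it is $\ell_i\times\{x\}$ with $x$ real, and the disc is one of its halves. The two halves have opposite boundaries. To exclude the wrong one, it suffices to see that $2[\R\ell_i]\neq0$ in $H_1(\R S;\Z)$.

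The circle $\R\ell_i$ is the core of a M\"obius band. The complement $W$ of this band contains the M\"obius band of a disjoint real exceptional curve, so it is non-orientable. Hence $[\del W]$ is a non-zero element of the free abelian group $H_1(W;\Z)$. Now $H_1(\R S;\Z)$ is the quotient of $H_1(W;\Z)\oplus\Z[\R\ell_i]$ by the single relation $[\del W]=2[\R\ell_i]$. Therefore $[\R\ell_i]$ has infinite order.

The restriction of $TM$ to the double is $\cO(2)\oplus\cO(-1)\oplus\cO^{m-2}$. The cokernel of the linearized operator of the disc is the real part of $H^1$ of this bundle, which vanishes.
\end{proof}

\subsection{The obstruction to isotopy}
Let $J$ be an $\om$-tame structure, not necessarily real, and let $q\in L$. We say that $(J,q)$ is \emph{free} if no $J$-holomorphic disc of area $\frac12$ has $q$ on its boundary. By compactness this is an open condition. The following estimate is the one used in~\cite{BaC}.

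\begin{lemma}\label{lem:free}
If $c\geq1$ and $\iota\in\Emb(M,L,c)$ is $J$-holomorphic, then $(J,\iota(0))$ is free.
\end{lemma}
\begin{proof}
Consider a non-constant disc whose boundary contains $\iota(0)$. By Schwarz reflection, its part inside the open ball is one half of a proper holomorphic curve through the origin. This part has area at least $c/2$. The disc is not contained in the closed ball, because the standard primitive of $\om_0$ vanishes on $\R^m$. So its area exceeds $\frac12$.
\end{proof}

\begin{prop}\label{prop:camel}
In Setting~\ref{set}, let $c\geq1$ and let $x_\pm=(J_*,\Om_\pm,\iota_\pm)\in\cX(c)$. Suppose that the centres $q_\pm$ satisfy $f(q_+)>0>f(q_-)$. Then $\mu(x_+)$ and $\mu(x_-)$ lie in different path components of $\bEmb(M,L,c)$.
\end{prop}
\begin{proof}
Suppose that they are joined by a path.

\emph{A path of free pairs.} Let $\theta_t$ be the Moser isotopy that defines $\mu(x_\pm)$. It preserves $L$ and acts trivially on $H_2(M,L)$. So whether $(\theta_t^*J_*,\theta_t^{-1}(q_\pm))$ is free does not depend on $t$. At $t=1$ this pair is free by Lemma~\ref{lem:free}. Along the given path of relative embeddings, choose tame structures that make the embeddings holomorphic, starting and ending at the two structures $\theta_1^*J_*$. By Lemma~\ref{lem:free} again, concatenation gives a path of free pairs from $(J_*,q_+)$ to $(J_*,q_-)$.

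Close this path up by keeping $J_*$ fixed and returning from $q_-$ to $q_+$ along a generic path in $L$. This last path crosses $Z$ an odd number of times. We obtain a loop $(J_y,q_y)$, $y\in\del D^2$, with $J_y=J_*$ on a closed arc $I$, such that $(J_y,q_y)$ is free outside the interior of $I$.

\emph{An intersection number.} The space of tame structures is contractible, so the family $J_y$ extends over $D^2$. By Lemma~\ref{lem:discs}, a small perturbation away from $I$ makes the parametrized moduli spaces of the classes $\beta_i$ regular over $D^2$ and over $\del D^2$. The pairs outside the interior of $I$ remain free.

Let $\cN$ be the union over $i$ of the parametrized moduli spaces of discs of class $\beta_i$ with one boundary marked point. It is a compact manifold of dimension $(m-1)+2$, and its boundary lies over $\del D^2$. The evaluation map
\[
(\cN,\del\cN)\to(D^2\times L,\del D^2\times L)
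\]
is Poincar\'e dual to a class $\xi\in H^1(D^2\times L;\Z/2)$. For $y$ in the interior of $I$, Lemma~\ref{lem:discs} shows that the restriction of $\xi$ to $\{y\}\times L$ is dual to $[Z]=0$. Hence $\xi=0$.

On the other hand, the value of $\xi$ on the loop $y\mapsto(y,q_y)$ is the intersection number modulo $2$ of this loop with $\del\cN$ in $\del D^2\times L$. There is no intersection at the free pairs. Over $I$ the intersections are the crossings with $Z$, which are transverse and odd in number. This is a contradiction.
\end{proof}

\subsection{Examples}

\begin{lemma}\label{lem:exist}
In Setting~\ref{set}, let $p\in\R S$ and $0<\varepsilon\leq2$. Suppose that every irreducible curve in $S$ of multiplicity $k$ at $p$ has area at least $\varepsilon k$. If $c<\varepsilon$ and $q\in L$ lies over $p$, then there is $(J_*,\Om,\iota)\in\cX(c)$ with $\iota(0)=q$.
\end{lemma}
\begin{proof}
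An irreducible curve in $M$ of multiplicity $k$ at $q$ projects non-trivially to one of the factors. Its push-forward has multiplicity at least $k$ at the image of $q$, so its area is at least $\varepsilon k$. Hence $[\om]-\varepsilon E$ is nef on the blow-up at $q$. The class $[\om]-bE$ is K\"ahler for small $b>0$, and therefore for all $0<b<\varepsilon$. Choose $c<b<\varepsilon$ and apply Lemma~\ref{lem:glue} in a real holomorphic chart at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
(1) All the lines of $S$ are real, and each is disjoint from some other line. By Lemmas~\ref{lem:lines} and~\ref{lem:exist}, over every region there is an element of $\cX(c)$ with structure $J_*$. For two distinct regions, Lemma~\ref{lem:regions} gives a function $f$ of opposite signs on them, and its divisor on $S$ is supported on the lines. Proposition~\ref{prop:camel}, applied to the lines of odd multiplicity in this divisor, separates the two corresponding balls.

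(2) Let $k\geq2$. Blow up $\CP^1\times\CP^1$ at $k$ real points whose first coordinates $x_1,\dots,x_k\in\R$ are distinct, and call the result $S$. Its real locus is connected. The first coordinate $x:S\to\CP^1$ is a conic bundle. Let $F$ be the class of a fibre, and let $B$ be the class of a fibre of the other projection. The $x_i$ cut $\RP^1$ into $k$ open arcs. Choose a real point $p_j$ over each of them.

On the blow-up of $S$ at $p_j$, with exceptional divisor $E$, the class $2B-\sum E_i-\frac32E$ is positive on every component of every fibre. So it is relatively ample. We can therefore choose an integer $N$ such that
\[
\alpha=2B+NF-\sum E_i
\]
is ample on $S$ and $\alpha-\frac32E$ is ample on each of these $k$ blow-ups. Endow $S$ with a real K\"ahler form of class $\alpha$. By Lemma~\ref{lem:exist}, for $c<\frac32$ there are elements of $\cX(c)$ with structure $J_*$ centred over each $p_j$.

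The fibre over $x_i$ consists of two real exceptional curves of area one, and they are disjoint from those in the other singular fibres. If $x_i$ and $x_{i'}$ are the ends of one of the arcs, then the function $f=(x-x_i)/(x-x_{i'})$ has one sign over this arc and the opposite sign over all the others. For $c\geq1$, Proposition~\ref{prop:camel} shows that the $k$ balls lie in distinct path components.
\end{proof}

\end{document}
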